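\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Minimal Polynomials]{On Bernstein's problem concerning the asymptotics of
$L_p$-minimal polynomials on the interval, $1\le p\le\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a problem which goes back to Bernstein: to describe, on the interval
itself, the monic polynomials of least weighted $L_p$-norm on $[-1,1]$. For $p=2$
the answer is the formula of Bernstein and Szeg\H{o}. For the maximum norm and the
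$L_1$-norm it has been available only for differentiable weights. We obtain uniform
asymptotics for every $1\le p\le\infty$ under the Dini--Lipschitz condition, and we
show for every $p$ that neither this condition nor the error bound can be improved.
The main step is a local form of strong unicity for the real part of a Blaschke
product. In the last part the result is localized to arbitrary weights of
Szeg\H{o}'s class. In particular the formulas of Laplace and Darboux extend to all
$L_p$-norms.
\end{abstract}

\maketitle

\section{Introduction}

In 1930 Bernstein \cite{Ber} began the asymptotic study of a problem whose first
cases had been solved by Chebyshev, by Korkin and Zolotarev, and by A.~A.~Markov.
Given a weight $w$ on $[-1,1]$ and $1\le p\le\infty$, describe the monic polynomial
$T_n$ of degree $n$ which minimizes
\[
  \int_{-1}^1|wT_n|^p\frac{dx}{\sqrt{1-x^2}},\qquad\text{respectively}\qquad
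  \sup_{[-1,1]}|wT_n|.
\]

We use the trigonometric form of the problem, which is slightly more general. Put
$z=e^{i\varphi}$ and $dm=d\varphi/2\pi$, and identify periodic functions with
functions on the unit circle. Let $\|\cdot\|_p$ be the norm of $L_p(dm)$, let
$\|\cdot\|_\infty$ be the supremum norm, and let $\T_n$ be the space of real
trigonometric polynomials of degree at most $n$. A \emph{weight} is a function
$W\ge0$ with $\|W\|_p<\infty$ and $u=\log W\in L_1$. A \emph{minimal polynomial} is
any $t_n\in\cos n\varphi+\T_{n-1}$ for which $\|Wt_n\|_p$ is least. If
$W(\varphi)=w(\cos\varphi)$, then $2^{n-1}T_n(\cos\varphi)$ is minimal, because
passing to the even part does not increase the norm. The Szeg\H{o} function
\[
  D(z)=\exp\int\frac{\zeta+z}{\zeta-z}\,u(\zeta)\,dm(\zeta),\qquad |z|<1,
\]
has boundary values $We^{i\tilde u}$, where $\tilde u$ is the conjugate function.
The question is for which weights
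\begin{equation}\label{B}
  W(\varphi)\,t_n(\varphi)=D(0)\cos\bigl(n\varphi+\tilde u(\varphi)\bigr)+o(1).
\end{equation}

If $W^{-2}$ is a positive trigonometric polynomial, then \eqref{B} holds without
error term for all $p$ and all large $n$, see \cite{Ach}. For $p=2$ Bernstein and
Szeg\H{o} proved \eqref{B}, uniformly, for positive weights with modulus of
continuity $O(|\log\delta|^{-1-\eps})$, see \cite[Ch.~XII]{Sze}. Their proofs rest
on the linearity of the $L_2$-problem.

For $p\ne2$ most of the theory concerns the minimum deviation, mean convergence, and
the behaviour away from the interval. We refer to Widom \cite{Wid} and Lubinsky and
Saff \cite{LS}, and for recent work on general weights and sets to
\cite{AZ1,AZ2,BERW,CSZ}. Uniform asymptotics on the interval were obtained by
Kro\'o and Peherstorfer. In \cite{KP1} they treated $1<p<\infty$ under smoothness
conditions whose order depends on $p$. In \cite{KP2} they treated the maximum norm
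for positive weights with a H\"older continuous second derivative, and the
$L_1$-norm under stronger conditions; see also \cite{Kro}. To our knowledge all
general results for $p=1$ and $p=\infty$ require a differentiable weight, and it has
remained open for every $p\neq2$ whether \eqref{B} holds in Bernstein's class.

We show that it does, and we find the exact condition on the modulus of continuity.
Our starting point is the method by which Peherstorfer \cite{Peh} solved
asymptotically the problem of Zolotarev with several prescribed coefficients. It has
two ingredients. First, the real part of a Blaschke product of high degree
equioscillates, and so solves a neighbouring extremal problem exactly. Second,
interpolation at its alternation points shows that its strong unicity constant is
$O(n)$. A perturbation of size $\eps$ therefore moves the solution by $O(n\eps)$.
This loss is harmless in \cite{Peh}, where $\eps$ decreases geometrically, but it is
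too large for a weight which is merely H\"older continuous.

We keep both ingredients and use them at every point $\lambda$ of the unit disc. A
minimal polynomial turns out to be minimal also among all real polynomials with the
same value at $\lambda$, provided that $dm$ is replaced by harmonic measure at
$\lambda$. For this problem strong unicity holds with a constant independent of $n$,
if the distance is measured in the mean. Thus, seen from $\lambda$, the polynomial
is within $O(\eps)$ of an equioscillating function with a certain amplitude and
phase. We follow the amplitude and phase along a radius in $\log_2n$ steps, and the
factor $n$ is replaced by $\log n$.

The discrete measures which occur are those of Clark \cite{Cla}. Measuring
oscillation by Poisson integrals is familiar from Garsia's norm on BMO \cite{Gar},
and for $p=2$ Poisson averages have been applied to pointwise asymptotics by
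Bessonov and Denisov \cite{BD}. In the second part of the paper the weight is assumed
to be regular on a subinterval only. Throughout we deal with a single interval, and
no novelty is claimed for $p=2$.

\section{Main Theorem}

Let $\omega(u,\delta)$ denote the modulus of continuity. The conjugate of a
continuous function may be unbounded, so we first work with the smoothed phase
\[
  \tilde u_n(\varphi)=\Im\log D\bigl((1-\tfrac1n)e^{i\varphi}\bigr).
\]

\begin{thm}\label{main}
Let $1\le p\le\infty$ and let $W=e^u$ be positive and continuous. There is a
constant $C$ such that for all large $n$
\[
  \Bigl\|\frac{Wt_n}{D(0)}-\cos(n\varphi+\tilde u_n)\Bigr\|_\infty
  \le n^{C\omega(u,1/n)}-1 .
\]
In particular, under the Dini--Lipschitz condition
\begin{equation}\label{DL}
  \omega(u,\delta)\log\delta\to0\qquad(\delta\to0)
\end{equation}
the left hand side is $O(\omega(u,1/n)\log n)=o(1)$.
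\end{thm}

If $\tilde u$ is continuous, then $\tilde u_n\to\tilde u$ uniformly. Dini's condition
$\int_0^1\omega(u,\delta)\delta^{-1}d\delta<\infty$ implies both \eqref{DL} and the
continuity of $\tilde u$. For $u\in\operatorname{Lip}\alpha$, $0<\alpha<1$, Privalov's
theorem gives $\tilde u_n-\tilde u=O(n^{-\alpha})$, see \cite{Zyg}. Hence we have

\begin{cor}
Let $1\le p\le\infty$. Formula \eqref{B} holds uniformly if $u$ satisfies \eqref{DL}
and $\tilde u$ is continuous. This includes all positive weights which satisfy Dini's
condition, and so all of Bernstein's class. If $u\in\operatorname{Lip}\alpha$,
$0<\alpha<1$, the error is $O(n^{-\alpha}\log n)$.
\end{cor}

These statements are best possible for every $p$, even if $\tilde u$ is required to be
as smooth as $u$.

\begin{thm}\label{sharp}
Let $1\le p\le\infty$, let $\Omega$ be a modulus of continuity with
$\Omega(\delta)/\delta\to\infty$ as $\delta\to0$, and let $\mathcal N\subset\mathbb N$
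be infinite. There are $c>0$ and an even weight $W=e^u$ with
$\omega(u,\delta)+\omega(\tilde u,\delta)=O(\Omega(\delta))$ such that the error in
\eqref{B} at $\varphi=\pi/2$ has modulus at least
\[
  c\min\{1,\ \Omega(1/n)\log n\}
\]
for infinitely many $n\in\mathcal N\cup(\mathcal N+1)$. The same is true with
$\tilde u_n$ in place of $\tilde u$.
\end{thm}

Thus, whenever $\Omega(\delta)\log\delta\not\to0$, there is a positive weight on
$[-1,1]$ of this smoothness for which Bernstein's formula fails at $x=0$. For $p=2$,
continuous weights with unbounded orthonormal polynomials were constructed by
Ambroladze \cite{Amb}.

\section{Proofs}

Theorem \ref{main} will be derived from a statement about a single degree, in which
the weight need not be continuous. Let $n\ge2$ and let $h$ be a polynomial with
\begin{equation}\label{h}
  \deg h\le n,\qquad h(0)=1,\qquad M^{-1}\le|h(z)|\le M\quad\text{for }|z|\le1 .
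\end{equation}
Put $\Theta(\varphi)=n\varphi-\Im\log h(e^{i\varphi})$, where $\log h(0)=0$.

\begin{thm}\label{stab}
Let $1\le p\le\infty$. There are $C,\eps_0>0$, depending only on $p$ and $M$, such
that $\|\log(W|h|)\|_\infty\le\eps\le\eps_0$ implies
\[
  \bigl\|\,t_n/|h|-\cos\Theta\,\bigr\|_\infty\le n^{C\eps}-1 .
\]
\end{thm}

Until this theorem is proved, $C$ and $c$ denote positive constants which depend only
on $p$ and $M$.

\begin{notation}
Let $h^*(z)=z^n\overline{h(1/\bar z)}$. Then $B=z^nh^*/h$ is a Blaschke product of
degree $2n$, and $B=e^{2i\Theta}$ on the circle. The factor $z^n$ and Bernstein's
inequality for $h'$ give
\begin{equation}\label{Theta}
  |B(z)|\le|z|^n\ \ (|z|\le1),\qquad n/2\le\Theta'\le Cn,\qquad
  \bigl|(\log|h|)'\bigr|\le Cn .
\end{equation}
Let $\mathcal F=\{t/|h|:t\in\T_n\}$. For $f=t/|h|\in\mathcal F$ we regard $z^nt$ as a
self-reciprocal polynomial of degree at most $2n$ and put $G_f=z^nt/h$. On the circle
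$G_f=e^{i\Theta}f$. For $a\in\mathbb C$ the equioscillating function
$\Re\{ae^{-i\Theta}\}=\Re\{az^{-n}h\}/|h|$ belongs to $\mathcal F$, and the
corresponding $G$ is $(a+\bar aB)/2$.

Let $\lambda=(1-r)z_0$ with $|z_0|=1$ and $0<r\le1$. Since $|B(\lambda)|<1$, there is
exactly one number $a=a_f(\lambda)$ with
\begin{equation}\label{a}
  a+\bar aB(\lambda)=2G_f(\lambda).
\end{equation}
We write
\[
  f_\lambda=\Re\{a_f(\lambda)e^{-i\Theta}\},\qquad g=f-f_\lambda,\qquad
  P_\lambda=\frac{1-|\lambda|^2}{|z-\lambda|^2}.
\]
The norm of $L_p(P_\lambda dm)$ is denoted by $\|\cdot\|_{p,\lambda}$, and
$\|\cdot\|_{\infty,\lambda}=\|\cdot\|_\infty$. The self-reciprocal polynomial $hG_g$
vanishes at $\lambda$. So it is the product of $(z-\lambda)(1-\bar\lambda z)$ and a
polynomial of degree at most $2n-2$, that is,
\begin{equation}\label{div}
  |h|\,g\,P_\lambda\in\T_{n-1}.
\end{equation}

For real $s$ let $Z_s$ be the set of the $2n$ points of the circle at which
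$\Theta\equiv s\pmod\pi$. Let $\mu_s$ be the measure with mass $P_\lambda/(2\Theta')$
at each of these points. A change of variable shows that
\begin{equation}\label{dis}
  \int\psi P_\lambda\,dm=\frac1\pi\int_0^\pi\!\!\int\psi\,d\mu_s\,ds .
\end{equation}
We measure the distance between $f$ and $f_\lambda$ by
\[
  \Delta_f(\lambda)=\inf_s\int|g|\,d\mu_s\ \le\ \int|g|P_\lambda\,dm .
\]
The points of $Z_s$ are $c/n$-separated, and $P_\lambda\le Cr(r+|z-z_0|)^{-2}$. Hence
for $r\ge1/n$
\begin{equation}\label{mom}
  \int d\mu_s\le C,\qquad \int|z-z_0|\,d\mu_s\le C\sqrt r,\qquad
  \int|z-z_0|P_\lambda\,dm\le C\sqrt r .
\end{equation}
\end{notation}

\begin{lemma}\label{every}
Let $W$ be any weight, $V=W|h|$ and $f=t_n/|h|$. Then
$\|Vf\|_{p,\lambda}\le\|Vf_\lambda\|_{p,\lambda}$ for every $|\lambda|<1$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be so small that $\eta P_\lambda\le1$, and put
$F=(1-\eta P_\lambda)f+\eta P_\lambda f_\lambda$. By \eqref{div} we have
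$|h|F\in t_n+\T_{n-1}$, and so $\|VF\|_p\ge\|Vf\|_p$. For $p<\infty$ convexity gives
$|F|^p\le|f|^p+\eta P_\lambda(|f_\lambda|^p-|f|^p)$, and it remains to multiply by
$V^p$ and integrate. For $p=\infty$ the inequality
$\|Vf_\lambda\|_\infty<\|Vf\|_\infty$ would imply $\|VF\|_\infty<\|Vf\|_\infty$,
because $\min P_\lambda>0$.
\end{proof}

The remaining lemmas of this section hold for every $f\in\mathcal F$.

\begin{lemma}\label{interp}
Let $b(z)=(z-\lambda)/(1-\bar\lambda z)$. For every $s$
\begin{gather}
  G_g(z)=\bigl(1-e^{-2is}B(z)\bigr)\int\frac{G_g(\zeta)}{1-b(z)\overline{b(\zeta)}}
  \,d\mu_s(\zeta),\label{lag}\\
  \int\cos(\Theta-s)\,g\,d\mu_s=0.\label{zero}
\end{gather}
Moreover, for every partition $Z_s=Z'\cup Z''$,
\begin{equation}\label{split}
  \int\min(|g|,1)P_\lambda\,dm\le\Bigl(\int_{Z'}g^2d\mu_s\Bigr)^{1/2}
  +C\Bigl(\int_{Z''}|g|\,d\mu_s\Bigr)^{2/3}.
\end{equation}
\end{lemma}

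\begin{proof}
Consider
\[
  R=\frac{G_g}{1-e^{-2is}B}=\frac{hG_g}{h-e^{-2is}z^nh^*}.
\]
The last denominator has degree $2n$, and its zeros are the points of $Z_s$. So $R$ has
no poles on the Riemann sphere except simple ones in $Z_s$, and it vanishes at
$\lambda$ and at $1/\bar\lambda$. As a function of $b$ it vanishes at infinity, and is
therefore a linear combination of the fractions $(1-b(z)\overline{b(\zeta)})^{-1}$,
$\zeta\in Z_s$. On the circle $(\arg B)'=2\Theta'$ and $(\arg b)'=P_\lambda$, so the
coefficients are $G_g(\zeta)\mu_s(\{\zeta\})$. This is \eqref{lag}. On $Z_s$ we have
$G_g=e^{is}\cos(\Theta-s)g$, so that $R(\lambda)=0$ gives \eqref{zero}.

Write $G_g=G'+G''$ by splitting the integral in \eqref{lag} according to the partition.
In the variable $b$ the measure $P_\lambda dm$ becomes $dm$. The functions
\[
  k_\zeta=\frac{1-\overline{B(\zeta)}B}{1-\overline{b(\zeta)}b},\qquad\zeta\in Z_s,
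\]
become reproducing kernels of the finite dimensional space
$H^2\ominus(B\circ b^{-1})H^2$. Thus
$\langle k_\zeta,k_{\zeta'}\rangle=k_\zeta(\zeta')$, which is $0$ for $\zeta'\ne\zeta$
and $1/\mu_s(\{\zeta\})$ for $\zeta'=\zeta$. Consequently
$\|G'\|_{2,\lambda}^2=\int_{Z'}g^2d\mu_s$. By Kolmogorov's theorem \cite{Gar} the
Cauchy integral $F$ of a measure $\nu$ on the circle satisfies
$\int|F|^{2/3}dm\le C\|\nu\|^{2/3}$. Therefore
$\int|G''|^{2/3}P_\lambda dm\le C(\int_{Z''}|g|d\mu_s)^{2/3}$. Now \eqref{split} follows
from $\min(|g|,1)\le|G'|+|G''|^{2/3}$.
\end{proof}

\begin{lemma}\label{step}
Let $\lambda_k=(1-2^{-k})z_0$ and $K=\lfloor\log_2n\rfloor$. Then
\[
  |a_f(\lambda_{k+1})-a_f(\lambda_k)|\le C\Delta_f(\lambda_k)\quad(0\le k<K),\qquad
  |f(z_0)-f_{\lambda_K}(z_0)|\le C\Delta_f(\lambda_K).
\]
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_k$. Since $|b(\lambda_{k+1})|\le1/2$, formula \eqref{lag} gives
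$|G_g(\lambda_{k+1})|\le4\Delta_f(\lambda_k)$. By \eqref{a} the difference
$e=a_f(\lambda_{k+1})-a_f(\lambda_k)$ satisfies
$e+\bar eB(\lambda_{k+1})=2G_g(\lambda_{k+1})$. As
$|B(\lambda_{k+1})|\le(1-1/n)^n<1/2$, the first inequality follows.

Now let $\lambda=\lambda_K$, so that $r<2/n$. For $\zeta\in Z_s$ we have
\[
  |b(\zeta)-b(z_0)|\ge\frac{|\zeta-z_0|}{r+|\zeta-z_0|},\qquad
  |B(\zeta)-B(z_0)|\le\min(2,Cn|\zeta-z_0|).
\]
Hence $|k_\zeta(z_0)|\le C$. This is also true if $\zeta=z_0$, where the value is
$2\Theta'/P_\lambda$. We apply \eqref{lag} at $z=z_0$.
\end{proof}

The next lemma expresses strong unicity of order two, uniformly in $n$ and $\lambda$.

\begin{lemma}\label{su}
Let $1\le p<\infty$, $r\ge1/n$ and $|a_f(\lambda)|=1$. Put
\[
  \Gamma=\int(|f|^p-|f_\lambda|^p)P_\lambda\,dm,\qquad
  J=\int(|g|+|g|^p)P_\lambda\,dm .
\]
Then $\Gamma\ge0$ and $J\le C(\Gamma+\sqrt\Gamma)$.
\end{lemma}

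\begin{proof}
Write $f_\lambda=\cos(\Theta-\alpha)$ and $N(x)=|x|^{p-1}\sgn x$. On each $Z_s$ the
function $N(f_\lambda)$ is a constant multiple of $\cos(\Theta-s)$. So \eqref{zero} and
\eqref{dis} give
\begin{equation}\label{orth}
  \int N(f_\lambda)\,g\,P_\lambda\,dm=0 .
\end{equation}
Therefore $\Gamma=\int\Lambda P_\lambda dm$, where
$\Lambda=|f_\lambda+g|^p-|f_\lambda|^p-pN(f_\lambda)g\ge0$.

\emph{Case 1: $p>1$.} By strict convexity $\Lambda\ge c|g|^p$ where $|g|\ge1$, and
$\Lambda\ge cg^2$ where $|g|\le1$ and $|f_\lambda|\ge1/2$. By \eqref{dis} there is an $s$
with $|\cos(s-\alpha)|\ge1/2$ and $\int\Lambda\,d\mu_s\le2\Gamma$. We apply \eqref{split}
with $Z'=Z_s\cap\{|g|\le1\}$ and obtain
\[
  \int\min(|g|,1)P_\lambda dm\le C(\Gamma^{1/2}+\Gamma^{2/3}).
\]
The assertion follows, since $|g|+|g|^p\le2\min(|g|,1)+C\Lambda$.

\emph{Case 2: $p=1$.} Here $\Lambda=2(-g\sgn f_\lambda-|f_\lambda|)_+$. The negative part
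of $g\sgn f_\lambda$ is thus at most $\min(|g|,1)+\Lambda/2$. By \eqref{orth} the positive
part has the same integral as the negative part, so that
\begin{equation}\label{J1}
  J\le4\int\min(|g|,1)P_\lambda\,dm+2\Gamma .
\end{equation}
Take $s=\alpha+\pi/2$. Then $Z_s$ consists of the zeros $\varphi_j$ of $f_\lambda$. Put
\begin{gather*}
  I_j=\{\varphi:|\Theta(\varphi)-\Theta(\varphi_j)|\le\pi/2\},\qquad
  m_j=\mu_s(\{\varphi_j\}),\\
  g_j=g(\varphi_j),\qquad L_j=\max_{I_j}\bigl(|g|+|g'|/n\bigr).
\end{gather*}
The arcs $I_j$ tile the circle, and each extends a distance comparable to $1/n$ on both
sides of $\varphi_j$. Since $|P_\lambda'|\le CnP_\lambda$, the kernel $P_\lambda$ is
comparable to $nm_j$ on $I_j$. By \eqref{div}, $g=q/(|h|P_\lambda)$ with $q\in\T_{n-1}$.
Hence, by \eqref{Theta},
\[
  m_jL_j\le\frac Cn\max_{I_j}\Bigl(|q|+\frac{|q'|}n\Bigr)
  \le C\int_{I_j}\Bigl(|q|+\frac{|q'|}n+\frac{|q''|}{n^2}\Bigr)dm .
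\]
Bernstein's inequality in $L_1$ now gives $\sum m_jL_j\le C\|q\|_1\le CJ$.

If $c$ is small, then $|g-g_j|+|f_\lambda|\le|g_j|/2$ for
$|\varphi-\varphi_j|\le c|g_j|/(n(1+L_j))$, and this interval lies in $I_j$. On one half
of it $f_\lambda$ and $g_j$ have opposite signs, and there $\Lambda\ge|g_j|$. Summing over
$j$ we get
\[
  \sum_j\frac{m_jg_j^2}{1+L_j}\le C\Gamma .
\]
Let $Z'$ consist of the $\varphi_j$ with $L_j\le1$. Then $\int_{Z'}g^2d\mu_s\le C\Gamma$,
and by the Cauchy--Schwarz inequality $\int_{Z''}|g|d\mu_s\le C\sqrt{\Gamma J}$. Now
\eqref{split} and \eqref{J1} yield
\[
  J\le C\sqrt\Gamma+C(\Gamma J)^{1/3}+2\Gamma .
\]
By Young's inequality the middle term is at most $J/2+C'\sqrt\Gamma$.
\end{proof}

\section{Proof of Theorems \ref{stab}, \ref{main} and \ref{sharp}}

\begin{prop}\label{prop}
Let $f\in\mathcal F$, $r\ge1/n$, $A=|a_f(\lambda)|>0$ and $0\le\beta\le1$.

{\rm a)} Let $p<\infty$ and $\|\log V\|_\infty\le\eps\le\eps_0$, where $\eps_0=\eps_0(p,M)$
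is small enough. If $\|Vf\|_{p,\lambda}\le\|Vf_\lambda\|_{p,\lambda}+\beta A$, then
$\Delta_f(\lambda)\le CA(\eps+\sqrt\beta)$.

{\rm b)} If $L\ge0$ and $|f|\le A(1+\beta)+L|z-z_0|$ on the circle, then
$\Delta_f(\lambda)\le C(A\beta+L\sqrt r)$.
\end{prop}

\begin{proof}
a) We may assume that $A=1$. The hypothesis gives
$\int V^p(|f|^p-|f_\lambda|^p)P_\lambda dm\le C\beta$. Since $|V^p-1|\le C\eps$ and
$\bigl||f|^p-|f_\lambda|^p\bigr|\le C(|g|+|g|^p)$, we obtain $\Gamma\le C(\eps J+\beta)$. By
Lemma \ref{su},
\[
  J\le C(\eps J+\beta)+C\sqrt{\eps J+\beta}.
\]
For small $\eps_0$ this implies $\Delta_f(\lambda)\le J\le C(\eps+\sqrt\beta)$.

b) Write $f_\lambda=A\cos(\Theta-\alpha)$. On the set $Z_\alpha$ of its alternation points
the function $y=\cos(\Theta-\alpha)g$ satisfies $|y|=|g|$ and $y\le|f|-A$. By \eqref{zero},
\[
  \int|g|\,d\mu_\alpha=2\int y_+\,d\mu_\alpha\le2\int(A\beta+L|z-z_0|)\,d\mu_\alpha ,
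\]
and it remains to use \eqref{mom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $f=t_n/|h|$ and $V=W|h|$. Lemma \ref{every} shows that $a_f(\lambda)\ne0$. For
$p<\infty$ it gives the hypothesis of Proposition \ref{prop}\,a) with $\beta=0$. For
$p=\infty$ it gives $|f|\le e^{2\eps}|a_f(\lambda)|$, which is the hypothesis of b) with
$L=0$. In both cases
\[
  \Delta_f(\lambda)\le C\eps\,|a_f(\lambda)|\qquad(r\ge1/n).
\]
We have $a_f(\lambda_0)=2G_f(0)=1$. So Lemma \ref{step} yields
$|a_f(\lambda_k)-1|\le(1+C\eps)^k-1$ for $k\le K$, and then
\[
  |f(z_0)-\cos\Theta(z_0)|\le(1+C\eps)^{K+1}-1\le n^{3C\eps}-1 .
\]
The point $z_0$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $D(0)=1$. Put $\omega_n=\omega(u,1/n)$; the constants may now depend on
$W$. By Jackson's theorem there is a $\tau\in\T_n$ with
$\|\tau-W^{-2}\|_\infty\le C\omega_n$. For large $n$ it is positive. By the Fej\'er--Riesz
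theorem $\tau=\sigma|h|^2$, where $\sigma>0$, $\deg h\le n$, $h(0)=1$, and $h$ has no zeros
in $|z|\le1$. Integration of $\log\tau=-2u+O(\omega_n)$ gives $\log\sigma=O(\omega_n)$. Hence
\begin{equation}\label{app}
  \|\log(W|h|)\|_\infty\le C\omega_n ,
\end{equation}
and \eqref{h} holds with $M$ independent of $n$.

Next we compare the phases. On the circle $|z|=\rho=1-1/n$, the Schwarz formula and
\eqref{app} give $|\log(Dh)|\le C\omega_n\log n$ and $|(\log Dh)'|\le Cn\omega_n$. Since
$\omega(u,x)\le(1+nx)\omega_n$, we have on the same circle
\[
  |(\log D)'|\le C\int_0^\pi\frac{\omega(u,x)}{n^{-2}+x^2}\,dx\le Cn\omega_n\log n .
\]
Thus $|h'|\le Cn\omega_n\log n$ for $|z|=\rho$. As $h'$ is a polynomial of degree less than
$n$, this bound, multiplied by $\rho^{-n}\le4$, holds for $|z|\le1$. So
$\log h(z)-\log h(\rho z)=O(\omega_n\log n)$ for $|z|=1$, and
\begin{equation}\label{phase}
  \|\Theta-n\varphi-\tilde u_n\|_\infty\le C\omega_n\log n .
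\end{equation}
The theorem follows from \eqref{app}, \eqref{phase} and Theorem \ref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $\eta=\eta(n)=\min\{\Omega(1/n),1/\log n\}$, so that $\eta\to0$ and $n\eta\to\infty$. Put
$\vartheta=p/(p+2)$, and $\vartheta=1$ for $p=\infty$.

\emph{Step 1: one degree.} Let $u_0$ be even, real analytic and of mean zero. Then
$U_0=u_0+i\tilde u_0$ is analytic in the closed disc. In this step $n$ is large, depending on
$u_0$ and $\Omega$, while the constants depend only on $p$. Let
\[
  X(z)=\sum_{1\le2j+1\le\sqrt n}\frac{(-1)^jz^{2j+1}}{2j+1},\qquad\chi=\Re X(e^{i\varphi}).
\]
The function $\chi$ is a Fourier sum of a step function, so $|\chi|\le C$. Moreover
$X(i)=i\ell$, where $\ell=\|X\|_\infty\sim\frac14\log n$.

Let $h$ be the Taylor polynomial of degree $n$ of $\exp(-U_0-\vartheta\eta X)$. The exponent is
bounded, uniformly in $n$, for $|z|\le1+n^{-1/2}$. By Cauchy's estimates
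\[
  \log h=-U_0-\vartheta\eta X+R,\qquad |R|+|R'|+|R''|\le e^{-c\sqrt n}\quad(|z|\le1).
\]
Let $\Theta$ and $B$ belong to this $h$, and put $Y=\eta\chi\,(\cos2\Theta-\vartheta)$. Define
the even weight
\[
  W^*=|h|^{-1}(1+pY)^{1/p}\quad(p<\infty),\qquad W^*=|h|^{-1}e^Y\quad(p=\infty).
\]

We claim that $t=|h|\cos\Theta$ is minimal for $W^*$. For $p=\infty$ we have
\[
  W^*|t|=|\cos\Theta|\exp(-2\eta\chi\sin^2\Theta)\le1,
\]
and $W^*t$ takes the values $\pm1$ alternately at $2n$ points. For $p<\infty$ it suffices, by
convexity, to show that
\[
  \int(1+pY)\,N(\cos\Theta)\,\frac q{|h|}\,dm=0\qquad(q\in\T_{n-1}).
\]
The Fourier series of $N(\cos x)$ contains only $\cos kx$ with odd $k$. That of
$(\cos2x-\vartheta)N(\cos x)$ contains only odd $k\ge3$, because
$\int|\cos x|^p\cos2x\,dx=\vartheta\int|\cos x|^pdx$. For odd $k\geq1$ the function
$e^{ik\Theta}q/|h|=B^{(k-1)/2}z^nq/h$ is analytic in the disc and vanishes at $0$. For $k\ge3$
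this remains true after multiplication by $\chi$, since $\chi B$ is analytic. The claim follows.

Now write $\log W^*=u_0+\eta\chi\cos2\Theta+v_1$. Then
$\|v_1^{(j)}\|_\infty\le Cn^j\eta^2$ for $j=0,1,2$. The conjugate of $\chi\cos2\Theta$ is
$\chi\sin2\Theta$, because $\chi B$ is analytic and vanishes at $0$. To $v_1$ and $v_1'$ we apply
the elementary inequality
$\|\tilde\psi\|_\infty\le C(\|\psi\|_\infty\log n+\|\psi'\|_\infty/n)$. It follows that
$v=\log W^*-u_0-\int v_1\,dm$, which is even, real analytic and of mean zero, satisfies
\begin{equation}\label{v}
  \|v+i\tilde v\|_\infty\le C\eta,\qquad\|(v+i\tilde v)'\|_\infty\le Cn\eta .
\end{equation}

Consider the weight $e^{u_0+v}$ at $\varphi=\pi/2$, and let $\alpha=n\pi/2+\tilde u_0(\pi/2)$.
The left hand side of \eqref{B} equals $\cos(\alpha+\vartheta\eta\ell)+O(\eta)$. The main term on
the right equals $\cos\alpha+O(\eta)$, with the smoothed phase as well as with the unsmoothed one.
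For at least one of any two consecutive values of $n$ we have $|\sin\alpha|\ge2^{-1/2}$. Since
$\vartheta\eta\ell\le1$, the error for such $n$ is at least
$\vartheta\eta\ell/5-C\eta\ge c\eta\log n$.

\emph{Step 2: superposition.} Starting from $u_0=0$ we repeat Step 1 with degrees
$n_k\in\mathcal N\cup(\mathcal N+1)$, and let $u$ be the sum of the resulting functions $v$. For a
positive continuous weight the minimal polynomial is unique. This follows from strict convexity if
$1<p<\infty$, and from the theorems of Haar and Jackson if $p=\infty$ or $p=1$, see \cite{Ach}.
Hence for fixed $n$ the error depends continuously on $u+i\tilde u$ in the supremum norm. By
\eqref{v} we can therefore let $n_k$ grow so fast that the later terms change the error at degree
$n_k$ by at most one half of its size.

We can also arrange that the numbers $\eta_k=\eta(n_k)$ satisfy $\eta_{k+1}\le\eta_k/2$ and
$n_{k+1}\eta_{k+1}\ge2n_k\eta_k$. For $1/n_{k+1}<\delta\le1/n_k$ we then get from \eqref{v}
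\[
  \omega(u+i\tilde u,\delta)\le C(\delta n_k\eta_k+\eta_{k+1})\le3C\,\Omega(\delta),
\]
because $\delta n_k\Omega(1/n_k)\le2\Omega(\delta)$.
\end{proof}

\section{Weights of Szeg\H{o}'s class and the formulas of Laplace and Darboux}

We begin by recalling the situation for $p=2$. The weights of the Legendre and Jacobi polynomials
vanish or become infinite at $\varphi=0,\pi$. Nevertheless \eqref{B} holds inside the interval, by
the formulas of Laplace and Darboux \cite[Ch.~VIII]{Sze}. More generally, Badkov \cite{Bad} proved
\eqref{B} inside any arc on which the weight is positive and satisfies Dini's condition. We show
that the same is true for every $p$. Recall that a weight is only required to satisfy
$\|W\|_p<\infty$ and $\log W\in L_1$. For $p=\infty$ we assume in this section, as is customary,
that $W$ is upper semicontinuous.

\begin{thm}\label{local}
Let $1\le p\le\infty$. Suppose that on an open arc $I$ the weight $W$ is positive and $u=\log W$
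satisfies \eqref{DL}. Then, uniformly on compact subsets of $I$,
\[
  Wt_n=D(0)\cos(n\varphi+\tilde u_n)+o(1).
\]
If $u$ satisfies Dini's condition on $I$, then $\tilde u_n$ may be replaced by $\tilde u$.
\end{thm}

The choice $D=(1-z)^{2\alpha}(1+z)^{2\beta}$ gives

\begin{cor}
Let $1\le p\le\infty$ and $a,b>-1/p$, or $a,b\ge0$ if $p=\infty$. Let $T_n$ be the monic polynomial
of degree $n$ for which $(1-x)^a(1+x)^bT_n$ has least norm in $L_p([-1,1],dx)$. Put
$\alpha=a+\frac1{2p}$ and $\beta=b+\frac1{2p}$. Then, uniformly on compact subsets of $(0,\pi)$,
\[
  2^{n-1}T_n(\cos\varphi)=\frac{\cos\bigl((n+\alpha+\beta)\varphi-\alpha\pi\bigr)}
  {(2\sin\frac\varphi2)^{2\alpha}\,(2\cos\frac\varphi2)^{2\beta}}+o(1).
\]
For the unweighted $L_p$-norm the main term is
$(2\sin\varphi)^{-1/p}\cos\bigl((n+\frac1p)\varphi-\frac\pi{2p}\bigr)$.
\end{cor}

We need the asymptotics inside the disc. Results of this kind are due to Lubinsky and Saff
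\cite{LS}. We include a proof in the generality required here.

\begin{lemma}\label{ext}
$2z^nt_nD\to D(0)$ locally uniformly in $|z|<1$.
\end{lemma}

\begin{proof}
Let $D(0)=1$ and $\gamma_p=\|\cos\|_p$. For $\phi\in L_1$, real measurable $\theta$ and continuous
periodic $\Psi$, the Riemann--Lebesgue lemma gives
\begin{equation}\label{RL}
  \int\phi\,\Psi(n\varphi+\theta)\,dm\to\int\phi\,dm\int\Psi\,dm .
\end{equation}
There are polynomials $Q$ with $Q(0)=1$ and $\|WQ\|_p$ arbitrarily close to $1$. For $p<\infty$ this
is Szeg\H{o}'s theorem. For $p=\infty$ it follows from \eqref{app}, applied to positive continuous
weights which decrease to $W$. Comparing $t_n$ with $\Re\{z^{-n}Q\}$, and using \eqref{RL} if
$p<\infty$, we see that $F_n=Wt_n$ satisfies $\limsup\|F_n\|_p\le\gamma_p$.

Put $\psi_n=n\varphi+\tilde u$ and $H_n=z^nt_nD$, so that $H_n=e^{i\psi_n}F_n$ on the circle. Let
$H\in H^p$ be the locally uniform limit of a subsequence. Then $H(0)=1/2$. It suffices to prove that
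$\|H\|_p\le1/2$, since this forces $H$ to be constant.

Let $\Psi(x)=\sum\gamma^{(k)}\cos kx$ be a finite sum over odd $k\geq1$ with $\|\Psi\|_{p'}\le1$,
where $1/p+1/p'=1$. We can make $\gamma^{(1)}$ arbitrarily close to $2\gamma_p$. To do so take Fej\'er
means of $\gamma_p^{1-p}N(\cos x)$ or, if $p=\infty$, of the measure with masses $\frac12$ and
$-\frac12$ at $0$ and $\pi$.

Let $p>1$. Then $H_n\to H$, and $z^{(k-1)n}H_n\to0$ for $k\ge3$, weakly in $L_{\min(p,2)}$. Hence for
bounded $\phi\ge0$ and $\theta=\arg H$
\begin{equation}\label{weak}
\begin{split}
  \int F_n\phi\,\Psi(\psi_n-\theta)\,dm
  &=\sum_k\gamma^{(k)}\Re\int H_n\phi\,e^{i(k-1)\psi_n-ik\theta}dm\\
  &\to\gamma^{(1)}\int|H|\phi\,dm .
\end{split}
\end{equation}
By H\"older's inequality and \eqref{RL} the limit is at most $\gamma_p\|\phi\|_{p'}$. Thus
$\|H\|_p\le1/2$.

Let $p=1$. We may assume that the distributions of the $|F_n|$ converge weakly to a probability
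measure $\nu$, which has finite mean. For $L>1$ let $E_n$ be the outer function with
$|E_n|=\min(1,L/|F_n|)$ and $E_n(0)>0$. Then $E_n(0)\ge\exp(-\|F_n\|_1/L)$, so that
$\|1-E_n\|_2^2\le C/L$. Therefore
\[
\begin{split}
  \limsup\int\bigl|E_n-|E_n|\bigr|\,|F_n|\,dm
  &\le\limsup\,2\int|1-E_n|\min(|F_n|,L)\,dm\\
  &\le C\Bigl(\int\frac{\min(x,L)^2}L\,d\nu(x)\Bigr)^{1/2}=:\eta_L ,
\end{split}
\]
and $\eta_L\to0$ as $L\to\infty$ by dominated convergence. Along a further subsequence $E_n\to E$
locally uniformly, and $\|1-E\|_2^2\le C/L$. The functions $E_nH_n$ are bounded by $L$. We repeat
\eqref{weak} with $\phi=1$ and with $|E_n|F_n$, $E_nH_n$, $EH$ in place of $F_n$, $H_n$, $H$. This gives
\[
  \gamma^{(1)}\|EH\|_1\le\gamma_1+\eta_L\sum_k|\gamma^{(k)}| .
\]
Letting $L\to\infty$ we get $\gamma^{(1)}\|H\|_1\le\gamma_1$, and so $\|H\|_1\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
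Let $I_0,I_1,I_2$ be compact subarcs of $I$, each in the interior of the next. Let $z_0\in I_0$ and
$\lambda=(1-r)z_0$ with $1/n\le r\le1$. The constants may depend on $p$, $W$ and the arcs, but not on
$n$, $z_0$ or $r$. Note that $P_\lambda\le Cr$ outside $I_1$, and that consequently $|D(\lambda)|\ge c$.

\emph{Step 1: the comparison weight.} By means of a smooth partition of unity we join $W$ to a large
constant. This gives a positive weight $W_0$ which satisfies \eqref{DL} on the whole circle and equals
$W$ on $I_2$, with $W_0\ge W$ everywhere if $p=\infty$. Let $D_0$ be its Szeg\H{o} function. After
multiplying both weights by a constant we have $D_0(0)=1$.

Let $h$ be the polynomial constructed for $W_0$ in the proof of Theorem \ref{main}. Put $V_0=W_0|h|$,
$V=W|h|$ and $f=t_n/|h|$. By \eqref{app}, $\eps:=\|\log V_0\|_\infty=o(1/\log n)$, and $D_0h\to1$ locally
uniformly in the disc. The function $D_1=D/D_0$ is analytic and of modulus one on the interior of $I_2$.
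By Lemma \ref{ext} and \eqref{a},
\begin{equation}\label{start}
  a_f\to D(0)/D_1\quad\text{locally uniformly in the disc.}
\end{equation}
Put $a_*=D(0)/D_1(z_0)$, so that $|a_*|=D(0)$.

\emph{Step 2: cutting off.} The polynomial $t_n$ may be large where $W$ is small, and we remove that part
of it. Take a function $\kappa$ of the Gevrey class of order $3/2$ with $0\le\kappa\le1$, $\kappa=1$ on
$I_1$, and support in $I_2$. Then $|\hat\kappa(k)|\le C\exp(-c|k|^{2/3})$.

Write $z^nt_n=\sum_{j\ge0}q_jz^j$. The functions $z^nt_nD$ are bounded in $H^1$, so that
$|z^nt_n(z)|\le\exp(C/(1-|z|))$ in the disc. By Cauchy's estimate $|q_j|\le\exp(C\sqrt{j+1})$. Let
$S=\sum_{k\ge1}S_kz^{-k}$ be the part of the Fourier series of $\kappa z^nt_n$ with negative indices. Since
$S_k=\sum_jq_j\hat\kappa(-k-j)$, we have $\sum k|S_k|\le C$. Therefore
\[
  t^\sharp=\kappa t_n-2\Re\{z^{-n}(S(z)-S(z_0))\}
\]
belongs to $\T_n$, and $f^\sharp=t^\sharp/|h|$ satisfies on the circle
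\begin{equation}\label{cut}
  |f^\sharp-\kappa f|\le C|z-z_0| .
\end{equation}
By the Poisson formula and \eqref{mom}, the value of $z^n(t^\sharp-t_n)D$ at $\lambda$ has modulus at most
\[
  \int\bigl(CW|z-z_0|+(1-\kappa)W|t_n|\bigr)P_\lambda\,dm\le C\sqrt r .
\]
Together with \eqref{a} and $|B(\lambda)|<1/2$ this gives
\begin{equation}\label{close}
  |a_{f^\sharp}(\lambda)-a_f(\lambda)|\le C\sqrt r .
\end{equation}

\emph{Step 3: $f^\sharp$ is almost minimal.} Let $\gamma=1/(4p)$ for $p<\infty$ and $\gamma=1/2$ for
$p=\infty$. We claim that for small $r$ and large $n$
\begin{equation}\label{claim}
  |a_{f^\sharp}(\lambda)-a_*|\le D(0)/2\quad\text{implies}\quad
  \Delta_{f^\sharp}(\lambda)\le C(\eps+r^\gamma).
\end{equation}
Under this hypothesis $|a_f(\lambda)|\le C$ by \eqref{close}. Note also that $\kappa V_0\le V$.

Let $p<\infty$. We use in turn \eqref{cut} with \eqref{mom}, Lemma \ref{every}, the equality $V=V_0$ on
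$I_2$, and \eqref{close}:
\[
\begin{split}
  \|V_0f^\sharp\|_{p,\lambda}&\le\|Vf\|_{p,\lambda}+Cr^{2\gamma}
  \le\|Vf_\lambda\|_{p,\lambda}+Cr^{2\gamma}\\
  &\le\|V_0f_\lambda\|_{p,\lambda}+Cr^{2\gamma}
  \le\|V_0f^\sharp_\lambda\|_{p,\lambda}+Cr^{2\gamma}.
\end{split}
\]
So Proposition \ref{prop}\,a) gives \eqref{claim}. Let $p=\infty$. Then $V\le V_0$, and Lemma \ref{every}
shows that $\kappa|f|\le e^\eps\|Vf\|_\infty\le e^{2\eps}|a_f(\lambda)|$. By \eqref{cut} and \eqref{close},
\[
  |f^\sharp|\le|a_{f^\sharp}(\lambda)|+C(\eps+\sqrt r+|z-z_0|),
\]
and Proposition \ref{prop}\,b) gives \eqref{claim}.

\emph{Step 4: passage to the boundary.} Fix a large $k_0$. By \eqref{start} and \eqref{close} we have
$|a_{f^\sharp}(\lambda_{k_0})-a_*|\le C2^{-k_0/2}$ for all large $n$, uniformly in $z_0\in I_0$. By
\eqref{claim}, Lemma \ref{step} and induction on $k$,
\[
  |a_{f^\sharp}(\lambda_k)-a_*|\le C2^{-k_0/2}+C\sum_{k_0\le j<k}(\eps+2^{-\gamma j})
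  \le C(2^{-\gamma k_0}+\eps\log n)
\]
for $k_0\le k\le K$. The induction goes through because the last bound is less than $D(0)/2$. Since
$f^\sharp(z_0)=f(z_0)$, the second inequality of Lemma \ref{step} gives
\[
  \bigl|f(z_0)-\Re\{a_*e^{-i\Theta(z_0)}\}\bigr|\le C(2^{-\gamma k_0}+\eps\log n).
\]
We let first $n$ and then $k_0$ tend to infinity. It follows that
\[
  f=D(0)\cos(\Theta+\Im\log D_1)+o(1)\quad\text{uniformly on }I_0 .
\]
On $I_0$ we have $Wt_n=V_0f$ with $V_0\to1$. Moreover $\Theta+\Im\log D_1=n\varphi+\tilde u_n+o(1)$ there,
by \eqref{phase} applied to $W_0$. This proves the first assertion. Under Dini's condition $\log D$ extends
continuously to $I$, which gives the second.
\end{proof}

\end{document}
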